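\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{otherthm}[lemma]{Theorem}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\NUH}{\mathrm{Nuh}}
\newcommand{\class}{\mathrm{Phc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Closed Pesin Blocks and Generic Ergodicity]
{Closed Pesin Blocks and the Generic Ergodicity of the Nonuniformly Hyperbolic Set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Avila and Bochi:
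for a $C^1$-generic volume-preserving diffeomorphism,
the set of points without zero Lyapunov exponents either has measure zero
or is an ergodic component in which almost every orbit is dense.
All the information that must pass between a generic map and its smooth approximations
is expressed by closed conditions on the pair (diffeomorphism, point),
and is carried by one elementary semicontinuity lemma.
We need no ergodic closing lemma, no estimate of the measure of Pesin blocks,
and no continuity theorem for ergodic decompositions, invariant sets or Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction}

For a volume-preserving diffeomorphism of class $C^2$, Pesin theory turns non-zero
Lyapunov exponents into geometry. There are absolutely continuous families of stable and
unstable manifolds, and the hyperbolic region splits into countably many ergodic components.
The theory does not say how many components there are, or how they sit in the manifold.

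In the $C^1$ topology most of Pesin theory is lost, but strong perturbation techniques
become available. For generic maps they provide dominated splittings \cite{BV}
and connections between periodic orbits \cite{BC}.
The $C^2$ maps form a dense \cite{Avila} but meager subset. So, in order to profit from both theories,
one has to move information back and forth between a generic map and its smooth approximations.
Avila and Bochi \cite{AB} did this and obtained the theorem below.
Our purpose is to show that a single application of Fatou's lemma and Baire's theorem,
used on three families of closed sets, does all the moving.

\subsection{The Dichotomy}

Throughout, $M$ is a closed connected manifold of dimension $d\ge 2$ and $m$ is a smooth volume of total mass one.
We write $\cD=\Diff^1_m(M)$ for the space of $C^1$ diffeomorphisms that preserve $m$.
With the $C^1$ topology it is a metrizable Baire space.
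For $f\in\cD$, let $\NUH(f)$ be the set of Oseledets regular points at which no Lyapunov exponent vanishes.
Over this set we have the splitting $E^s\oplus E^u$ according to the sign of the exponents.
Both bundles are non-trivial, because the exponents add up to zero.

\begin{thm}[Avila--Bochi]\label{t.main}
Every $f$ in a residual subset of $\Diff^1_m(M)$ has the following property.
If $m(\NUH(f))>0$, then the restriction of $m$ to $\NUH(f)$ is ergodic,
and almost every point of $\NUH(f)$ has a dense orbit in $M$.
\end{thm}

Dominated splittings extend to closures. Hence, as observed in \cite{AB},
Theorem~\ref{t.main} and \cite{BV} imply that a generic $f$ with $m(\NUH(f))>0$
has a dominated splitting on all of $M$.

\subsection{Earlier Proofs}

The proof in \cite{AB} begins with three general theorems: generically,
the ergodic decomposition varies continuously, invariant sets persist,
and the Lyapunov exponents vary continuously in $L^1$.
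These are combined with a maximal inequality to show that Pesin blocks are robustly large.
Periodic points are then placed in the blocks by means of the ergodic closing lemma of \cite{ABC},
extended to non-ergodic measures, and a second use of the maximal inequality.

The stronger dichotomies of J.~Rodriguez Hertz \cite{RH} and of Avila, Crovisier and Wilkinson \cite{ACW}
build on Theorem~\ref{t.main}, and so does the recent announcement \cite{RH2}.
Tang and Li \cite{TL} have just shown that ergodicity itself is generic in $\cD$,
which gives another route to Theorem~\ref{t.main}.
Their argument has to work in the absence of hyperbolicity,
and it is a long quantitative analysis of random perturbations made at many scales at once.
We use none of these four papers.

The general plan of our proof is that of \cite{AB}: approximate by $C^2$ maps,
apply the ergodicity criterion of \cite{RRTU}, and join the ergodic components through periodic orbits.
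We also quote the same outside results as \cite{AB}, except that Katok's classical
closing lemma for $C^2$ maps replaces the ergodic closing lemma.
What is new is that all the steps listed in the first paragraph of this subsection are removed.

\subsection{Main Ideas of the Proof}

If $Z$ is a closed subset of $\cD\times M$, then its slices
$$
Z_g=\{x\in M;\ (g,x)\in Z\}
$$
vary continuously in measure at a generic diffeomorphism. We apply this three times.
\begin{itemize}
\item We define Pesin blocks by non-strict inequalities, as closed subsets of $\cD\times M$.
They then persist under perturbation of a generic map, with no estimate needed.
\item Inside a block, the pairs $(g,x)$ such that $x$ is \emph{not} homoclinically related to a periodic orbit
of $g$ form a closed set. By Katok's theorem its slices are null for $C^2$ maps.
So they are null for generic maps.
\item An upper bound on all the Birkhoff sums of a continuous function is a closed condition.
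This brings both ergodicity and density of orbits back from the $C^2$ maps to the generic one.
\end{itemize}

\subsection{Organization of the Paper}

Section~\ref{s.closed} contains the semicontinuity lemma.
In Section~\ref{s.ingredients} we state the results that we quote,
construct the blocks, and compare them with $C^2$ Pesin theory.
Theorem~\ref{t.main} is proved in Section~\ref{s.proof}.

\section{A Generic Property of Closed Sets}\label{s.closed}

We say that a closed set $Z\subset\cD\times M$ is \emph{continuous at} $f\in\cD$ if
$m(Z_g\vartriangle Z_f)\to0$ as $g\to f$.

\begin{lemma}\label{l.closed}
Every closed subset of $\cD\times M$ is continuous at all points of a residual subset of $\cD$.
\end{lemma}

\begin{proof}
Let $Z$ be closed and $g_k\to f$. A point that lies in infinitely many of the sets $Z_{g_k}$ lies in $Z_f$.
By Fatou's lemma, $m(Z_{g_k}\setminus Z_f)\to0$.
Thus $g\mapsto m(Z_g)$ is upper semicontinuous, and so its points of continuity form a residual set.
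If $f$ is one of them, then also
\[
m(Z_f\setminus Z_{g_k})=m(Z_f)-m(Z_{g_k})+m(Z_{g_k}\setminus Z_f)\to0. \qedhere
\]
\end{proof}

This argument appears in \cite[\S3.3]{AB} for the maximal invariant subset of a region of $M$,
as an auxiliary step. The point here is that the slices need not be invariant.

\section{Further Ingredients}\label{s.ingredients}

We say that two submanifolds \emph{cross} if they have a common point, not on the boundary of either,
at which their tangent spaces together span the tangent space of $M$.
Their dimensions may add up to more than $d$.
The letters $P$ and $Q$ always denote hyperbolic periodic orbits.
A diffeomorphism has at most countably many of them.
Each has a continuation for nearby maps, and compact parts of its invariant manifolds
vary continuously in the $C^1$ topology.

\subsection{Quoted Results on the \texorpdfstring{$C^1$}{C1} Topology}

\begin{otherthm}[Avila \cite{Avila}]\label{t.Avila}
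The $C^2$ diffeomorphisms are dense in $\cD$.
\end{otherthm}

\begin{otherthm}[Bochi--Viana \cite{BV}]\label{t.BV}
For generic $f\in\cD$ and almost every $x\in\NUH(f)$, the splitting $E^s\oplus E^u$ is dominated along the orbit of $x$.
That is, the angle between the two bundles is bounded away from zero on this orbit, and for all sufficiently large $\ell$,
$$
\|Df^\ell|E^s(y)\|\,\|Df^{-\ell}|E^u(f^\ell y)\|\le 1/4\quad\text{for every $y$ in the orbit of $x$.}
$$
\end{otherthm}

\begin{otherthm}[Bonatti--Crovisier, Arnaud]\label{t.connect}
For generic $f\in\cD$, if $m(\NUH(f))>0$ then the following holds for all $P$ and $Q$.
The manifold $W^u(P)$ is dense in $M$, and it crosses $W^s(Q)$ provided that $\dim W^u(P)\ge\dim W^u(Q)$.
\end{otherthm}

When $d\ge3$ the hypothesis on $\NUH(f)$ is not needed.
Generically the homoclinic class of every periodic orbit is $M$ \cite[Theorem~1.3 and \S6.1]{BC},
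so all the invariant manifolds are dense.
The heteroclinic intersections are then given by \cite[Proposition~18 and \S1.5]{Arnaud},
and they are transverse by \cite{Robinson}.\footnote{These results are combined in the same way in \cite[\S4.1]{AB}.}
When $d=2$, a generic $f$ with $m(\NUH(f))>0$ is Anosov \cite{Bochi}.
All its points are nonwandering and $M$ is connected, so $M$ is a single basic set and the conclusion is classical.

\subsection{Closed Pesin Blocks}

Fix a Riemannian metric. Given $(g,x)\in\cD\times M$, an integer $\ell\ge1$ and a splitting $T_xM=E_0\oplus F_0$,
put $h=g^\ell$ and, for $k\in\Z$,
\begin{gather*}
x_k=h^k(x),\qquad E_k=Dh^k(E_0),\qquad F_k=Dh^k(F_0),\\
a_k=\|Dh|E_k\|,\qquad b_k=\|Dh^{-1}|F_{k+1}\|.
\end{gather*}
For positive integers $i<d$, $\ell$ and $N$, the \emph{block} $B=B(i,\ell,N)$ is the set of pairs $(g,x)$
for which some splitting with $\dim F_0=i$ satisfies
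\begin{alignat}{2}
&\measuredangle(E_k,F_k)\ge 1/N\quad\text{and}\quad a_kb_k\le 1/4 &\quad&\text{for all } k\in\Z,\label{e.dom}\\
&a_0\cdots a_{n-1}\le N4^{-n}\quad\text{and}\quad b_{-1}\cdots b_{-n}\le N4^{-n} &\quad&\text{for all } n\ge1.\label{e.hyp}
\end{alignat}
There are countably many blocks.
The inequalities pass to limits and the Grassmann bundles are compact, so \emph{each block is closed in $\cD\times M$}.
By \eqref{e.dom} the splitting is dominated, hence unique \cite[\S B.1]{BDV}.
Therefore it depends continuously on $(g,x)\in B$.

These blocks are a closed variant of those in \cite[\S4.2]{AB}.
Stable manifolds in the presence of domination go back to \cite{HPS,Mane}; see also \cite[\S8]{ABC},
and \cite{CP} for the dependence on the map.
We include proofs of the two facts that we need.

\begin{lemma}\label{l.cover}
If $f$ satisfies the conclusion of Theorem~\ref{t.BV},
then almost every point of $\NUH(f)$ belongs to $B_f$ for some block $B$.
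\end{lemma}

\begin{proof}
On $\NUH(f)$, the functions $\psi_\ell=\frac1\ell\log\|Df^\ell|E^s\|$ are uniformly bounded
and converge almost everywhere to an $f$-invariant function $\lambda<0$.
Let $\bar\psi_\ell$ be the Birkhoff average of $\psi_\ell$ under $f^\ell$. Then
$$
\|\bar\psi_\ell-\lambda\|_{L^1}\le\|\psi_\ell-\lambda\|_{L^1}\to0 .
$$
The same is true for $f^{-1}$ and $E^u$.
Choose a sequence of values of $\ell$ along which both averages converge almost everywhere.
Take a typical $x\in\NUH(f)$, the splitting $E^s(x)\oplus E^u(x)$, and a large $\ell$ in this sequence. Then
$$
\lim_{n\to\infty}\frac1n\log(a_0\cdots a_{n-1})=\ell\,\bar\psi_\ell(x)<-\log4,
$$
and similarly for $b_{-1}\cdots b_{-n}$.
So \eqref{e.hyp} holds for large $N$, and Theorem~\ref{t.BV} gives \eqref{e.dom}.
\end{proof}

\begin{lemma}\label{l.disks}
Let $B=B(i,\ell,N)$. To each $(g,x)\in B$ one can assign closed $C^1$ embedded disks $D^s(g,x)$ and $D^u(g,x)$,
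of dimensions $d-i$ and $i$ and containing $x$ in their interiors, so that:
\begin{enumerate}
\item the diameters of $g^n(D^s(g,x))$ and $g^{-n}(D^u(g,x))$ tend to zero exponentially fast as $n\to+\infty$;
\item the disks depend continuously on $(g,x)\in B$ in the $C^1$ topology.
\end{enumerate}
\end{lemma}

After a rescaling, this follows from the Hadamard--Perron theorem.
We recall its local form, which is obtained from \cite[Theorem~6.2.8]{KH} with a cut-off function.

\begin{otherthm}\label{t.HP}
For each $C>1$ there is $\delta>0$ with the following property.
For $k\ge0$, let $V_k=E_k\oplus F_k$ be a sum of Euclidean spaces of dimensions $d-i$ and $i$,
with the norm $\max(|v_E|,|v_F|)$.
Let $H_k$ be a $C^1$ map from the ball of radius $2$ in $V_k$ to $V_{k+1}$, with $H_k(0)=0$.
Assume that $L_k=DH_k(0)$ respects the splittings and that
$$
\|L_k^{\pm1}\|\le C,\quad \|L_k|E_k\|\le\tfrac12,\quad \|L_k^{-1}|F_{k+1}\|\le\tfrac12,\quad \sup\|DH_k-L_k\|\le\delta .
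$$
Then the points $v\in V_0$ whose orbit $v,\,H_0v,\,H_1H_0v,\dots$ stays in the closed unit balls
form the graph $\Gamma$ of a $1$-Lipschitz $C^1$ map from the closed unit ball of $E_0$ to $F_0$.
A vector is tangent to $\Gamma$ at $v$ if and only if it and all its images
under the derivatives along the orbit of $v$ lie in the cones $\{|u_F|\le|u_E|\}$.
\end{otherthm}

\begin{proof}[Proof of Lemma~\ref{l.disks}]
By symmetry it suffices to construct $D^s$. For a small $r>0$ and $k\ge0$, let
$$
w_k=r\,2^k a_0\cdots a_{k-1},\qquad
H_k(v)=w_{k+1}^{-1}\,\exp_{x_{k+1}}^{-1}\circ\, h\circ\exp_{x_k}(w_kv).
$$
By \eqref{e.hyp} we have $w_k\le Nr2^{-k}$.
The linear part of $H_k$ is $L_k=Dh(x_k)/(2a_k)$. Hence
$$
\|L_k|E_k\|=\tfrac12,\qquad \|L_k^{-1}|F_{k+1}\|=2a_kb_k\le\tfrac12,
$$
and $\|L_k^{\pm1}\|$ is bounded in terms of $\max\|Dh^{\pm1}\|$.
By \eqref{e.dom}, the maximum norm on $E_k\oplus F_k$ is equivalent to the Riemannian norm,
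with constants that depend only on $N$.
Since $Dh$ is uniformly continuous and $w_k\le Nr$,
the hypotheses of Theorem~\ref{t.HP} hold for all $x\in B_g$ as soon as $r$ is below some threshold.
The threshold can be taken constant on a neighborhood of each $g$.
Using a partition of unity on $\cD$, we choose an admissible $r=r(g)$ that is continuous in $g$.

Define $D^s(g,x)=\exp_x(r\Gamma)$.
Its image under $h^k$ lies within distance $2w_k\le 2Nr2^{-k}$ of $x_k$, which proves (1).

Now consider a convergent sequence in $B$.
For each fixed $k$, the corresponding spaces $E_k$, $F_k$ and numbers $w_k$ converge, and the maps $H_k$ converge in $C^1$.
Theorem~\ref{t.HP} describes $\Gamma$ and its tangent vectors by closed conditions, each involving finitely many of the maps.
So any limit of points of the graphs lies on the graph of the limit system,
and any limit of tangent vectors is tangent to it.
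As the graphs are $1$-Lipschitz, they converge in $C^1$. This proves (2).
\end{proof}

For a block $B$ and a hyperbolic periodic orbit $P$ of $g$, let $B_g(P)$ be the set of $x\in B_g$ such that
$$
D^s(g,x)\text{ crosses }W^u(P)\qquad\text{and}\qquad D^u(g,x)\text{ crosses }W^s(P).
$$
Crossings survive $C^1$-small perturbations.
So, writing $P'$ for the continuation of $P$ for $g'$, we obtain from Lemma~\ref{l.disks}:
\begin{equation}\label{e.open}
x\in B_g(P)\ \Longrightarrow\ x'\in B_{g'}(P')\ \text{ for all $(g',x')\in B$ close to $(g,x)$.}
\end{equation}
In particular $B_g(P)$ is relatively open in the compact set $B_g$.

\subsection{The \texorpdfstring{$C^2$}{C2} Theory}

In this subsection $g\in\cD$ is of class $C^2$. We use the following standard facts of Pesin theory \cite{BP},
and their counterparts for $g^{-1}$.
There is an invariant set $R$ of full measure, formed by regular points, such that for $x\in R$ the set
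$$
W^s(x)=\Big\{y\in M;\ \limsup_{n\to+\infty}\tfrac1n\log d(g^nx,g^ny)<0\Big\}
$$
is an injectively immersed manifold, whose dimension is the number of negative exponents at $x$. Moreover:
\begin{itemize}
\item[(P1)] Let $x\in R\cap\NUH(g)$. If $y\in W^s(x)$, then the distance from $g^nx$ to $g^ny$
inside the leaf $W^s(g^nx)$ tends to zero.
If $x\in D\subset M$ and the diameter of $g^n(D)$ tends to zero exponentially fast,
then $g^n(D)$ lies in the local stable manifold of $g^nx$ for large $n$.
\item[(P2)] (Absolute continuity.) A set of full measure contains, for almost every $x$,
almost every point of $W^s(x)$ with respect to leaf volume.
\end{itemize}

Define the invariant sets
\begin{align*}
\class^u(P)&=\{x\in R;\ W^u(x)\text{ crosses }W^s(P)\},\\
\class^s(P)&=\{x\in R;\ W^s(x)\text{ crosses }W^u(P)\}.
\end{align*}
Their intersection $\class(P)$ is the ergodic homoclinic class of \cite{RRTU},
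called the Pesin heteroclinic class in \cite{AB}.

\begin{otherthm}[{\cite[Theorems A and 1.2]{RRTU}}]\label{t.RRTU}
\leavevmode
\begin{enumerate}
\item If $\class^u(P)$ and $\class^s(P)$ have positive measure,
then they coincide mod~$0$, and $m|\class(P)$ is ergodic.
\item Almost every point of $\NUH(g)$ belongs to $\class(P)$ for some $P$.
\end{enumerate}
\end{otherthm}

Part (2) is the consequence of Katok's closing lemma \cite{Katok} mentioned in the introduction.
The next lemma says that, inside a block, the class can be detected with the disks of Lemma~\ref{l.disks}.

\begin{lemma}\label{l.local}
For every block $B$ and every $P$, we have $B_g(P)=B_g\cap\class(P)$ mod~$0$.
\end{lemma}

\begin{proof}
Let $x\in B_g\cap R$. By \eqref{e.hyp}, $x\in\NUH(g)$ and its stable and unstable spaces are $E_0$ and $F_0$.
By (P1) and Lemma~\ref{l.disks}, $D^s(g,x)$ is a disk of full dimension embedded in the leaf $W^s(x)$,
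and likewise for $D^u(g,x)$. This gives the inclusion $\subset$.
Since $B_g$ is compact and the disks vary continuously, it also gives $\rho>0$ such that, for all $x\in B_g\cap R$,
the interior of $D^s(g,x)$ contains the ball of radius $\rho$ about $x$ in the leaf.

Let $Y$ be the compact set of $x\in B_g$ such that $D^s(g,x)$ does not cross $W^u(P)$.
Almost every $x\in Y$ lies in $R$ and returns to $Y$ at arbitrarily large times $n$.
Suppose that for such an $x$ the leaf $W^s(x)$ crosses $W^u(P)$, at a point $z$.
By (P1), at a large return time the point $g^nz$ is interior to $D^s(g,g^nx)$.
So this disk crosses $W^u(P)$, contradicting $g^nx\in Y$.
Hence $Y\cap\class(P)$ is null.
The same argument for $g^{-1}$ deals with the unstable disks, and we get the inclusion $\supset$.
\end{proof}

We also need two known properties of the classes; compare \cite[\S4.3]{AB}.

\begin{lemma}\label{l.classes}
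Assume that $\class(P)$ and $\class(Q)$ have positive measure.
\begin{enumerate}
\item If $W^u(P)$ crosses $W^s(Q)$, then $\class(P)=\class(Q)$ mod~$0$.
\item The support of $m|\class(P)$ contains $W^u(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in\class(P)$ then, by the inclination lemma, the forward iterates of $W^u(x)$
accumulate on $W^u(P)$ in the $C^1$ topology.

In the situation of (1), these iterates therefore cross $W^s(Q)$, and so $\class(P)\subset\class^u(Q)$.
By Theorem~\ref{t.RRTU}, the set $\class^u(Q)$ equals $\class(Q)$ mod~$0$ and is ergodic.
Its invariant subset $\class(P)$ has positive measure, so it is the whole set mod~$0$.

For (2), let $K$ be the support, a compact invariant set, and take a typical $x\in\class(P)$.
Then $x\in K$. By (P2) and Poincar\'e recurrence, the points that are recurrent for $g^{-1}$ are dense in $W^u(x)$.
Each of them is a limit of backward iterates of $x$, and so belongs to $K$.
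Thus $W^u(x)\subset K$, and the accumulation above gives $W^u(P)\subset K$.
\end{proof}

\section{Proof of the Theorem}\label{s.proof}

We consider three countable families of closed subsets of $\cD\times M$.
\begin{itemize}
\item The blocks $B$.
\item For each block $B$, the set $Z^B$ of pairs $(g,x)\in B$ such that $x$ belongs to $B_g(P)$
for no hyperbolic periodic orbit $P$ of $g$. It is closed by \eqref{e.open}.
\item For each $\phi\in\cF$, the set
$$
S^\phi=\Big\{(g,x);\ \sum_{j=0}^{n-1}\phi(g^jx)\le1\text{ for all }n\ge1\Big\}.
$$
Here $\cF$ is a countable dense $\Q$-linear subspace of $C^0(M)$ that contains the constant $1$ and,
for each nonempty open set, a non-zero function $\phi\ge0$ supported in it.
\end{itemize}
Let $\cR$ be the set of $f\in\cD$ at which all these sets are continuous,
and which satisfy the conclusions of Theorems~\ref{t.BV} and~\ref{t.connect}.
By Lemma~\ref{l.closed}, $\cR$ is residual.

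Fix $f\in\cR$ with $m(\NUH(f))>0$. Using Theorem~\ref{t.Avila}, fix also a sequence of $C^2$ maps $g_k\in\cD$ converging to $f$.
If $P$ is a hyperbolic periodic orbit of $f$ and $k$ is large,
we write $P_k$ for its continuation and $\class(P_k)$ for the corresponding class of $g_k$.

\begin{lemma}\label{l.periodic}
Almost every point of $\NUH(f)$ belongs to one of the countably many sets $B_f(P)$.
\end{lemma}

\begin{proof}
Let $B$ be a block. As we saw in the proof of Lemma~\ref{l.local}, $B_{g_k}\subset\NUH(g_k)$ mod~$0$.
So Theorem~\ref{t.RRTU}(2) and Lemma~\ref{l.local} give $m(Z^B_{g_k})=0$ for all $k$.
Since $Z^B$ is continuous at $f$, we get $m(Z^B_f)=0$. Now apply Lemma~\ref{l.cover}.\footnote{Relations
between periodic orbits and dominated hyperbolic measures of $C^1$ maps can also be obtained by shadowing; see \cite{BBG}.
We do not use this.}
\end{proof}

The next lemma plays the role of \cite[Lemma~5.1]{AB}.

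\begin{lemma}\label{l.main}
There is a hyperbolic periodic orbit $P$ of $f$ such that the sets $C_k=\class(P_k)$ satisfy
$m(\NUH(f)\setminus C_k)\to0$.
In particular, for large $k$ the measure $m|C_k$ is non-zero and ergodic for $g_k$.
\end{lemma}

\begin{proof}
We first check that for every block $B$ and every hyperbolic periodic orbit $Q$ of $f$,
\begin{equation}\label{e.persist}
m\big(B_f(Q)\setminus\class(Q_k)\big)\to0 .
\end{equation}
By Lemma~\ref{l.local}, this set is contained mod~$0$ in the union of
$$
B_f\setminus B_{g_k}\qquad\text{and}\qquad \big(B_f(Q)\cap B_{g_k}\big)\setminus B_{g_k}(Q_k).
$$
The measure of the first set tends to zero because $B$ is continuous at $f$.
By \eqref{e.open}, each point lies in the second set for only finitely many $k$, so its measure tends to zero too.

By Lemma~\ref{l.periodic}, we can choose $P$ so that $B_f(P)$ has positive measure for some block $B$.
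Let $B'_f(Q)$ be any set of the same kind with positive measure.
By \eqref{e.persist}, both $\class(P_k)$ and $\class(Q_k)$ have positive measure for large $k$.
By Theorem~\ref{t.connect}, the unstable manifold of one of the orbits $P$, $Q$ crosses the stable manifold of the other,
and this remains true for $P_k$ and $Q_k$.
So $\class(Q_k)=C_k$ mod~$0$ for large $k$, by Lemma~\ref{l.classes}(1).
Thus \eqref{e.persist} becomes $m(B'_f(Q)\setminus C_k)\to0$.
Countably many such sets $B'_f(Q)$ cover $\NUH(f)$ mod~$0$, and therefore $m(\NUH(f)\setminus C_k)\to0$.
Ergodicity is given by Theorem~\ref{t.RRTU}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $P$ and $C_k$ be as in Lemma~\ref{l.main}. Both conclusions will come from the following fact.

\begin{claim}
Let $\phi\in\cF$. If $\sup_n\sum_{j=0}^{n-1}\phi(f^jx)<\infty$ for all $x$ in a positive measure subset of $\NUH(f)$,
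then $\int_{C_k}\phi\,dm\le0$ for all large $k$.
\end{claim}

Indeed, after dividing $\phi$ by a large integer we may assume that $S^\phi_f\cap\NUH(f)$ has positive measure.
The measures of $S^\phi_f\setminus S^\phi_{g_k}$ and of $\NUH(f)\setminus C_k$ tend to zero,
so $S^\phi_{g_k}\cap C_k$ has positive measure for large $k$.
On this set the Birkhoff average of $\phi$ under $g_k$ is non-positive.
Since $m|C_k$ is ergodic, the claim follows.

\smallskip

\emph{Proof of ergodicity:}
Suppose that $m|\NUH(f)$ is not ergodic.
Then some continuous function has a Birkhoff average that is not almost everywhere constant on $\NUH(f)$.
After an affine change and a uniform approximation, we obtain $\phi\in\cF$ whose average is less than $-1$
on one positive measure subset of $\NUH(f)$ and greater than $1$ on another.
The claim applies to both $1+\phi$ and $1-\phi$.
Adding the two inequalities gives $2m(C_k)\le0$ for large $k$, which is false.

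\smallskip

\emph{Proof that almost every orbit is dense:}
Let $U$ be a nonempty open set, and take a non-zero $\phi\in\cF$ with $\phi\ge0$ and support in $U$.
By Theorem~\ref{t.connect}, $W^u(P)$ meets the open set $\{\phi>0\}$, and hence so does $W^u(P_k)$ for large $k$.
By Lemma~\ref{l.classes}(2), $\int_{C_k}\phi\,dm>0$ for large $k$.
The claim then shows that the Birkhoff sums of $\phi$ under $f$ are unbounded at almost every point of $\NUH(f)$.
So almost every point of $\NUH(f)$ visits $U$.
Letting $U$ run over a countable base of the topology of $M$ finishes the proof.
\end{proof}

\end{document}
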